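# A characterisation of von Neumann algebras by retrodiction

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is known that the systems of a finite-dimensional probabilistic theory in which Bayes' rule can be carried out physically are Euclidean Jordan algebras, and that they are complex quantum systems when the theory is locally tomographic. We remove the restriction on the dimension, for involutive rules under which an observed outcome does not count as evidence against itself. The result follows from two characterisations. (1) A complete state space is the normal state space of a JBW-algebra if each of its states has a *self-polar form*. This is the converse of a theorem of Haagerup and Hanche-Olsen. (2) A JBW-algebra that has a locally tomographic JBW composite with itself is the self-adjoint part of a von Neumann algebra. We assume no spectral theorem, trace, pure states or qubit, and von Neumann algebras of every type occur.

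## 1 Introduction

After seeing the outcome of a measurement we can ask what the state of the system was beforehand. This kind of inference is called *retrodiction*. Classically it is given by Bayes' rule. In quantum theory a prior $\rho$ and an observed effect $e$ lead to the unnormalised state $\sqrt\rho\,e\sqrt\rho$, a special case of the Petz map [1, 18]. Parzygnat and Buscemi [17] listed the consistency conditions that such a rule should satisfy.

Ono and Umekawa [16] and Surace [20] recently showed that conditions of this kind determine the state spaces of a finite-dimensional theory. They have to be Jordan state spaces, and complex quantum ones under local tomography. The proofs use the finite-dimensional theory of homogeneous cones, and [16] leaves open whether retrodiction also characterises quantum systems with infinitely many degrees of freedom.

The known characterisations in infinite dimension start from considerably more structure. Connes [6], Bellissard and Iochum [5, 13] assume a self-dual cone in a Hilbert space in which each face determines a one-parameter group of automorphisms. Iochum and Shultz [14] assume a spectral theory and an ellipticity condition. Westerbaan and van de Wetering [22] assume filters, comprehensions and a sequential product. They arrive at JW-algebras, and [24, Remark 5.4.19] asks what else is needed to arrive at von Neumann algebras. Local tomography is known to do this in finite dimension [4, 15, 16], and Hanche-Olsen [11] proved a version that assumes a tensor product with a qubit.

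In this paper we carry out both steps in arbitrary dimension. In informal terms we prove the following.

> Suppose the state spaces of a theory are metrically complete, and every channel can be reversed with respect to every prior in such a way that:
> - classical channels are reversed by Bayes' rule;
> - reversal respects composition, and reversing twice gives back the channel;
> - retrodicting from an outcome does not make that outcome less likely.
>
> Then every state space is the normal state space of a JBW-algebra. If the theory is also locally tomographic, these are von Neumann algebras and the reversal is the Petz map.

**Note:** The precise statement is Theorem 6.4. The third condition holds for Bayes' rule and the Petz map, but it is not assumed in [16, 20], and we do not know whether it can be dropped. In finite dimension the involution condition is not needed for the state spaces either, and [16] also determines the composites and channels, which we do not.

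Section 2 contains the definitions. In Section 3 we attach a self-dual cone to each state. In Section 4 we construct orthogonal decompositions and compare the cones of different states, and in Section 5 we use this to build the Jordan product. Section 6 deals with composites.

## 2 Definitions

**Definition 2.1.** A *system* $(K,E)$ consists of a convex set $K$ of *states* and a convex set $E$ of affine functions $K\to[0,1]$. We write $\rho(e)$ for the value of $e$ at $\rho$. We require that $E$ contains $1$, is closed under $e\mapsto1-e$ and separates the states. Let $V$ be the span of $K$ in the functions on $E$, ordered by $V^+=\mathbb R_{\ge0}K$ and normed by
$$\|\phi\|=\sup_{e\in E}\phi(2e-1).$$
We require that $K$ is complete in this norm.

The cone $V^+$ is then complete too. We write $V_\rho$ for the span of the order interval $[0,\rho]$, and $F_\rho$ for the norm closure of $V_\rho\cap V^+$.

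**Definition 2.2.** A *JB-algebra* is a complete order unit space with a Jordan product $\circ$, with the order unit as identity, such that $-1\le a\le1$ implies $0\le a^2\le1$. For unital algebras this is equivalent to the usual definition [12, 3.1.6]. A *JBW-algebra* is a JB-algebra that is a dual Banach space. We write $L_ab=a\circ b$ and $Q_a=2L_a^2-L_{a^2}$.

We call weak\*-continuous maps *normal*. The normal states and the unit interval of a JBW-algebra form a system. We use the elementary theory of these algebras from [2, 12] freely. In particular each $Q_a$ is positive, and the linear combinations of orthogonal projections are norm dense.

**Definition 2.3.** A *theory* is a collection of systems, including the classical bit, together with a category of affine maps between their state spaces, called *channels*. Every affine map from the bit to a system is a channel. The channels from $(K,E)$ to the bit are exactly the measurements $M_e(\rho)=(\rho(e),\rho(1-e))$ with $e\in E$.

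**Definition 2.4.** A *retrodiction rule* assigns to each channel $\Phi$ and each state $\rho$ of its input a channel $\Phi^\dagger_\rho$ in the opposite direction, with $\Phi_\rho^\dagger(\Phi\rho)=\rho$. Put $\Gamma_\rho e=\rho(e)\,(M_e)^\dagger_\rho(1,0)$. We require the following.

- Bayes: a channel from the bit to itself is reversed by Bayes' rule.
- Composition: $(\Psi\Phi)^\dagger_\rho=\Phi^\dagger_\rho\Psi^\dagger_{\Phi\rho}$.
- Involution: $(\Phi^\dagger_\rho)^\dagger_{\Phi\rho}=\Phi$.
- Confirmation: $(\Gamma_\rho e)(e)\ge\rho(e)^2$.

An equality of channels is only required on the states that are dominated by a multiple of the prior at their input.

**Note:** We allow every prior because an infinite-dimensional state space typically has no interior points.

The next notion is due to Connes [6] and Woronowicz [25].

**Definition 2.5.** A *self-polar form* for $\rho\in V^+$ is a linear map $\Gamma_\rho:\operatorname{span}E\to V$ with $\Gamma_\rho1=\rho$ and $\Gamma_\rho(E)=[0,\rho]$, such that $\langle a,b\rangle_\rho=(\Gamma_\rho a)(b)$ is symmetric and positive semidefinite. A system is *self-polar* when every state, and hence every element of $V^+$, has a self-polar form.

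**Example 2.6.** Haagerup and Hanche-Olsen [10] proved that every faithful normal state of a JBW-algebra has a self-polar form. By compressing to the support, so does every normal state. For a density operator it is $\Gamma_\rho a=\sqrt\rho\,a\sqrt\rho$.

This gives a retrodiction rule on the theory of all JBW-algebras and all affine maps. For $\sigma=\Phi\rho$ define
$$\Phi^\dagger_\rho(\Gamma_\sigma e)=\Gamma_\rho(\Phi^*e).\tag{1}$$
Extend this to $F_\sigma$ by continuity. Then extend it to all states by first applying $\tau\mapsto Q_p^*\tau+\tau(1-p)\sigma$, where $p$ is the support of $\sigma$. The Bayes and composition conditions are immediate. Involution is the symmetry of the forms, and confirmation is the Cauchy–Schwarz inequality. For a completely positive channel between von Neumann algebras, (1) is the Petz map, which is again completely positive [1, 18].

**Definition 2.7.** A *composite* of $(K,E)$ with itself is a system $(K_2,E_2)$ with two bilinear products, both written $\otimes$, that send $K\times K$ into $K_2$ and $E\times E$ into $E_2$. We require $1\otimes1=1$ and $(\sigma\otimes\tau)(e\otimes f)=\sigma(e)\tau(f)$. We also require the conditional states $\omega(\cdot\otimes e)$ and $\omega(e\otimes\cdot)$ to lie in $V^+$ for all $\omega\in K_2$. The composite is *locally tomographic* when the products $e\otimes f$ separate $K_2$.

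The spatial tensor product of von Neumann algebras is a locally tomographic composite.

## 3 Basic propositions

The map $\Gamma_\rho$ is also the starting point of [16, 20].

**Proposition 3.1.** In a theory with a retrodiction rule, each $\Gamma_\rho$ extends to a self-polar form, and (1) holds.

*Proof.* Recovery of the prior gives $\Gamma_\rho e\in[0,\rho]$. Let $\Psi$ be a channel from the bit with a prior $q=(q_1,q_2)$ such that $\Psi q=\rho$. Put $\sigma=q_1\Psi(1,0)$ and write $\Psi^\dagger_q=M_f$. The Bayes and composition conditions for $M_e\Psi$ say that
$$(\Gamma_\rho e)(f)=\sigma(e)\quad\text{for all }e\in E.$$
Take $\Psi=(M_g)^\dagger_\rho$ and $q=M_g\rho$. Then $\sigma=\Gamma_\rho g$, and $f$ agrees with $g$ on $[0,\rho]$ by involution. Hence $(\Gamma_\rho e)(g)=(\Gamma_\rho g)(e)$. In particular $\Gamma_\rho$ extends linearly and $\Gamma_\rho1=\rho$.

Every $\sigma\in[0,\rho]$ comes from some $\Psi$, and the displayed equation then gives $\sigma=\Gamma_\rho f$. Every $a\in\operatorname{span}E$ has the form $\lambda e+\mu1$, so confirmation gives $\langle a,a\rangle_\rho\ge\rho(a)^2$. Finally, (1) is the composition condition for $M_e\Phi$. ∎

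Until the end of Section 5 we work with a fixed self-polar system.

The kernel of $\Gamma_\rho$ is the null space of the form, and by symmetry it is also the annihilator of $V_\rho$. Let $A_\rho$ be the quotient of $\operatorname{span}E$ by this kernel, ordered so that $\Gamma_\rho:A_\rho\to V_\rho$ is an order isomorphism. Its unit interval is the image of $E$. Let $H_\rho$ be the Hilbert completion of $A_\rho$, with norm $\|\cdot\|_2$, and let $H_\rho^+$ be the closure of $A_\rho^+$. We omit $\rho$ when it is clear.

Positive elements have nonnegative inner products, so $\pm a\le u$ implies $\|a\|_2\le\|u\|_2$. It follows that $\|\Gamma a\|\le\|1\|_2\|a\|_2$. Thus $\Gamma$ extends to a bounded injective map from $H$ to the completion of $V$, and $\Gamma H^+\subseteq F_\rho$.

If $\eta$ and $1-\eta$ lie in $H^+$, then $\Gamma\eta\in[0,\rho]$. So the unit intervals of $H$ and $A_\rho$ coincide. In particular this interval is weakly compact, and so is its image $[0,\rho]$.

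### 3.1 Homogeneity

The following estimate is a classical argument of Krein.

**Lemma 3.2.** Let $T:A_\rho\to A_\rho$ be a symmetric, order preserving linear map, and suppose $Tu\le cu$ for an order unit $u$. Then $\|Ta\|_2\le c\|a\|_2$ for all $a$.

*Proof.* We have $\|T^na\|_2=O(c^n)$. Repeated use of the Cauchy–Schwarz inequality gives $\|Ta\|_2^n\le\|T^na\|_2\|a\|_2^{n-1}$ when $n$ is a power of two. Take $n$-th roots. ∎

Two maps that parametrise the same face differ by an order isomorphism. This observation is used for steering states in [3] and for sequential products in [23]. For self-polar forms the isomorphism is positive definite.

**Proposition 3.3.** Self-polar forms are unique. For any two order units $u,v\in A_\rho$ there is a symmetric, positive definite order automorphism $T$ of $A_\rho$ with $Tu=v$.

*Proof.* For $\sigma=\Gamma_\rho u$ we have $V_\sigma=V_\rho$, and hence $A_\sigma=A_\rho$ as ordered spaces. So $T_u=\Gamma_\rho^{-1}\Gamma_\sigma$ is an order automorphism with $T_u1=u$ and $\langle T_ua,b\rangle_\rho=\langle a,b\rangle_\sigma$. Take $T=T_u^{-1}T_wT_u^{-1}$ with $w=T_uv$.

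In the same way, two forms for $\rho$ differ by a positive definite automorphism that fixes $1$. By Lemma 3.2 this map and its inverse are contractions, so it is the identity. ∎

We keep the notation $T_u$. Let $(H^+)^*$ be the dual cone of $H^+$. Projecting onto $H^+$ writes each vector as $p-q$ with $p\in H^+$, $q\in(H^+)^*$ and $\langle p,q\rangle=0$.

We call a bounded self-adjoint operator $X$ on $H$ a *derivation* when $\exp(tX)H^+\subseteq H^+$ for all real $t$. The next criterion is from [6, 8].

**Lemma 3.4.** A bounded self-adjoint $X$ is a derivation if and only if $\langle Xp,q\rangle=0$ for all orthogonal $p\in H^+$ and $q\in(H^+)^*$. Hence the derivations form a linear space that is closed in the weak operator topology.

*Proof.* For a derivation, $\langle\exp(tX)p,q\rangle$ is minimal at $t=0$. For the converse let $x\in H^+$ and decompose $\exp(tX)x=p_t-q_t$. Its squared distance to $H^+$ is $\|q_t\|_2^2$, which has derivative $-2\langle X(p_t-q_t),q_t\rangle=2\langle Xq_t,q_t\rangle$. Grönwall's inequality gives $q_t=0$. ∎

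**Proposition 3.5.** For all $\eta,\zeta\in H^+$ there is a derivation $D$ with $0\le D\le I$ and $D(\eta+\zeta)=\eta$.

*Proof.* By approximation and weak operator compactness we may assume that $\eta,\zeta\in A_\rho^+$ and that $u=\eta+\zeta$ is an order unit. For $t>0$ choose $T$ as in Proposition 3.3 with $Tu=u+t\eta$. Lemma 3.2 for $T$ and $T^{-1}$ gives $I\le T\le(1+t)I$. So $T=I+tD_t$ with $0\le D_t\le I$ and $D_tu=\eta$.

Both $T$ and $T^{-1}=I-tD_t+O(t^2)$ preserve $H^+$. For $p,q$ as in Lemma 3.4 we therefore have $0\le\langle D_tp,q\rangle\le O(t)$. Any weak cluster point of $D_t$ as $t\to0$ is as required. ∎

### 3.2 Self-duality

**Proposition 3.6.** $H^+=(H^+)^*$.

*Proof.* We know that $H^+\subseteq(H^+)^*$. By rescaling and closedness it is enough to show that $q+1\in H^+$ for $q\in(H^+)^*$. Write $q+1=p-r$ with $p\in H^+$ orthogonal to $r\in(H^+)^*$.

Choose derivations $0\le D_\epsilon\le I$ with $D_\epsilon(p+\epsilon1)=\epsilon1$. Since $\langle D_\epsilon p,r\rangle=0$, we have $\langle D_\epsilon1,r\rangle=\langle1,r\rangle$. A weak cluster point $D$ as $\epsilon\to0$ thus satisfies $Dp=0$ and $\langle D1,r\rangle=\langle1,r\rangle$.

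For $0\le a\le1$ we have $p-a\in(H^+)^*$. Hence for all $t$,
$$\langle\exp(tD)a,a\rangle\le\langle\exp(tD)a,p\rangle=\langle a,p\rangle,$$
which forces $Da=0$. So $D=0$ and $\langle1,r\rangle=0$. Then $r$ is orthogonal to the whole unit interval, so $r=0$. ∎

From now on let $A=V^*$, and call the elements of $[0,1]\subseteq A$ *effects*.

**Proposition 3.7.**

1. For $\phi\in V_\rho$ we have $\max_{e\in E}\phi(e)=\inf\{\sigma(1):\sigma,\sigma-\phi\in F_\rho\}$.
2. $V$ is complete, the unit ball of $A$ is $[-1,1]$, and $E$ is weak\* dense in $[0,1]$.
3. Restriction to $V_\rho$ is a weak\*-to-weak continuous map $A\to A_\rho\subseteq H_\rho$, and it sends $[0,1]$ onto the unit interval.

*Proof.* The function $N(\eta)=\inf\{\langle p,1\rangle:p,p-\eta\in H^+\}$ is sublinear, and $0\le N(\eta)\le\|\eta\|_2\|1\|_2$ by self-duality. By the Hahn–Banach theorem there is a $b\in H$ with $\langle\cdot,b\rangle\le N$ and with equality at $\Gamma^{-1}\phi$. Testing on $\pm H^+$ gives $0\le b\le1$. So the infimum in part 1 is at most $\phi(e)$ for some $e\in E$. The opposite inequality is clear.

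Every $\phi$ lies in some $V_\rho$, so
$$\|\phi\|=\inf\{\sigma(1)+\tau(1):\phi=\sigma-\tau,\ \sigma,\tau\in V^+\}.$$
An absolutely convergent series in $V$ is therefore a difference of two such series in $V^+$, so $V$ is complete. The formula also identifies the unit ball of $A$. Since $E$ and $[0,1]$ have the same support function, part 2 follows.

For an effect $a$, the functional $\eta\mapsto(\Gamma\eta)(a)$ is represented by a vector of $H$. This vector lies in the unit interval by self-duality, which gives part 3. ∎

We use the same letter for an element of $A$ and its image in $A_\rho$. Elements of $F_\rho$ are positive functionals on $A_\rho$.

## 4 Structure of self-polar systems

If the order norm and the Hilbert norm were equivalent, homogeneity and self-duality would now let us apply the Koecher–Vinberg theorem, as in [23]. Already for $B(\ell^2)$ the norms are not equivalent, and Jordan multiplication is not symmetric for the inner product of a faithful state. We will instead construct the multiplication operator of each sharp effect separately, using a state adapted to that effect.

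### 4.1 Orthogonality

For effects $e$ and $f$, expanding both sides shows that
$$\|e-f\|_2^2+\langle e,1-e\rangle+\langle f,1-f\rangle=\langle f,1-e\rangle+\langle1-f,e\rangle.\tag{2}$$

**Proposition 4.1.** Every $\phi\in V$ has a unique decomposition $\phi=\phi_+-\phi_-$ with $\phi_\pm\in V^+$ and $\phi_+(1)=\max_{[0,1]}\phi$. Every maximising effect $e$ satisfies $\phi_+(1-e)=\phi_-(e)=0$. If $\phi\in V_\omega$, then $\phi_\pm\in F_\omega$.

*Proof.* Let $e$ be a maximiser. The *defect* of a decomposition $\phi=\sigma-\tau$ is $\sigma(1)-\phi(e)=\sigma(1-e)+\tau(e)$. Take two decompositions $\sigma-\tau=\sigma'-\tau'$ with defects $\epsilon$ and $\epsilon'$. Put $\rho=\sigma+\sigma'+\tau+\tau'$, and let $a,a',b,b'\in A_\rho^+$ be the preimages of these four terms under $\Gamma_\rho$. With $f=a+a'$, equation (2) gives
$$\|a-a'\|_2^2=\langle a-a',b-b'\rangle\le\langle f,1-f\rangle\le\epsilon+\epsilon'.$$
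So $\|\sigma-\sigma'\|^2\le\rho(1)(\epsilon+\epsilon')$. This proves uniqueness, and it shows that a minimising sequence in Proposition 3.7 converges. ∎

**Proposition 4.2.** Let $\sigma,\tau\in V^+$ and let $e$ be an effect with $\sigma(1-e)=\tau(e)=0$. Put $\rho=\sigma+\tau$. Then $\Gamma_\rho e=\sigma$, and there are mutually orthogonal projections $P,P'$ on $H_\rho$ such that:

- $P$ and $P'$ preserve $H^+$ and $A_\rho$;
- $P1=e$, $P'1=1-e$, and $P$ fixes $[0,e]$;
- $D=\frac12(I+P-P')$ is a derivation.

*Proof.* Write $e'=1-e$. Equation (2) with $f=\Gamma^{-1}\sigma$ gives $f=e$ and $\langle e,e'\rangle=0$. Choose a derivation $0\le D\le I$ with $D1=e$. Lemma 3.4 gives $\langle De',e'\rangle=\langle D1,e'\rangle=0$, so $De'=0$ and $De=e$. We will show that the spectrum of $D$ lies in $\{0,\frac12,1\}$. Let $\Pi$ be its spectral projection for $[0,\frac12)$.

We first claim that $\Pi Xe=0$ for every derivation $X$. For $0<s\le1$ the vector $\eta_s=\exp(sX)e$ is positive, and $\langle\eta_s,e'\rangle=O(s^2)$ by Lemma 3.4. So for $-1\le a\le1$ and $t\ge0$,
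$$|\langle\exp(-tD)\eta_s,a\rangle|\le\langle\eta_s,\exp(-tD)1\rangle=O(\exp(-t)+s^2).$$
Insert $\eta_s=e+sXe+O(s^2)$ and take $s=\exp(-t/2)$. This gives
$$\langle\exp(-tD)Xe,a\rangle=O(\exp(-t/2)).$$
The component $(I-\Pi)Xe$ satisfies this bound automatically. Hence the entire function $z\mapsto\langle\exp(z(\frac12-D))\Pi Xe,a\rangle$ is bounded on the positive real axis. It is of exponential type and bounded on $\operatorname{Re}z\le0$. By the Phragmén–Lindelöf principle it is bounded, and so constant. It tends to $0$ as $z\to-\infty$, which proves the claim.

Now let $-1\le a\le1$ and $a_t=\exp(t(D-I))a$. Then $\pm a_t\le u_t$, where $u_t=e+\exp(-t)e'$. Proposition 3.5, applied to $\frac12(u_t\pm a_t)$, provides a derivation $X_t$ with $\|X_t\|\le1$ and $X_tu_t=a_t$. By the claim,
$$\exp(tD)\Pi a=\Pi X_te'.$$
This is bounded as $t\to\infty$, so $D$ has no spectrum in $(0,\frac12)$. Exchanging $e$ with $e'$ and $D$ with $I-D$ excludes $(\frac12,1)$.

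Let $P$ and $P'$ be the limits of $\exp(t(D-I))$ and $\exp(-tD)$ as $t\to\infty$. They preserve $H^+$ and send $1$ to $e$ and $e'$, so they preserve the unit interval. If $0\le a\le e$, then $0\le\exp(t(D-I))a\le e$ for all real $t$, so $Da=a$. ∎

### 4.2 Perturbing an order interval

Proposition 4.2 only describes the face generated by $\sigma+\tau$. To reach the whole space we need to know that order intervals depend continuously on their endpoints.

**Lemma 4.3.** Let $\beta\in V^+$, $u\in A^+$ and $c\in A$, with $\pm c\le u$ in $A_\beta$. If $\psi\in V_\beta$ and $\pm\psi\le\alpha$ for some $\alpha\in V^+$, then $|\psi(c)|\le\alpha(u)$.

*Proof.* When $u=1$, Proposition 3.7 lets us replace $c$ by an element of $[-1,1]\subseteq A$ with the same restriction to $V_\beta$, and the claim follows.

In general we may add a small multiple of $1$ to $u$, so that it is an order unit. Take $T=T_u$ on $A_{\alpha+\beta}$. Its adjoint $T^*=\Gamma T\Gamma^{-1}$ is an order automorphism of $V_{\alpha+\beta}$. Now apply the first case to $T^*\beta$, $T^*\psi$, $T^*\alpha$ and $T^{-1}c$. ∎

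**Lemma 4.4.** Let $\pm\psi\le\alpha$, let $e$ maximise $\psi$ on $[0,1]$, and let $y$ be an effect. If $M\ge\alpha(e)$ and $M\ge\alpha(y)$, then $\psi_+(y)\le\sqrt{M\alpha(y)}$.

*Proof.* Apply Proposition 4.2 to $\beta=\psi_++\psi_-$. Since $D(2e-1)=e$, we have $\psi(Dy)=\psi_+(y)$. For $1+\lambda=\exp(t/2)$ we have
$$\exp(tD)=I+2\lambda D+\lambda^2P,$$
so the right-hand side preserves the cone for all $\lambda\ge-1$. Hence $\pm2\lambda Dy\le y+\lambda^2e$ in $A_\beta$ for $0<\lambda\le1$. Lemma 4.3 gives $2\lambda\psi_+(y)\le\alpha(y)+\lambda^2M$. Now optimise over $\lambda$. ∎

The next proposition is an analogue of a lemma of Datta and Renner [7] for density matrices. It will be important that the bound does not involve $\omega(1)$.

**Proposition 4.5.** Let $\omega\in V^+$, and let $f$ and $c$ lie in the unit interval of $A_\omega$. Put $\epsilon=\omega(1-f)$ and let $M\ge\max(\omega(c),\epsilon)$. Then there is a $c'\in[0,f]\subseteq A_\omega$ with $\|\Gamma_\omega(c-c')\|\le8\sqrt{M\epsilon}$.

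*Proof.* The set $\Gamma[0,f]$ is convex and weakly compact. By the Hahn–Banach theorem it suffices to show, for each $-1\le a\le1$, that
$$\langle a,c\rangle\le\max_{x\in[0,f]}\langle a,x\rangle+8\sqrt{M\epsilon}.$$
Put $u_k=f+2^{-k}(1-f)$ and
$$g_k=\max_{x\in[0,u_k]}\ \min_{0\le\mu\le2}\ \big(\langle a-\mu1,x\rangle+\mu M\big).$$
Then $g_0\ge\langle a,c\rangle$, and $\lim g_k\le\max_{[0,f]}\langle a,\cdot\rangle$ by weak compactness.

By the minimax theorem the problem defining $g_{k+1}$ has a saddle point $(x,\mu)$. Here $x$ maximises $\langle a,x\rangle-2\max(\omega(x)-M,0)$. Since $|\langle a,x\rangle|\le\omega(x)$, scaling $x$ down would increase this value if $\omega(x)>M$. So $\omega(x)\le M$.

Let $T=T_{u_{k+1}}$, and set
$$\psi=\Gamma T(a-\mu1),\qquad\alpha=3\Gamma T1,\qquad e=T^{-1}x,\qquad y=T^{-1}(u_k-u_{k+1}).$$
Then $\pm\psi\le\alpha$, both $e$ and $y$ are effects, and $e$ maximises $\psi$. Moreover $\alpha(e)\le3M$ and $\alpha(y)=3\cdot2^{-k-1}\epsilon$. Since $T^{-1}[0,u_k]=[0,1+y]$, Lemma 4.4 gives
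$$g_k\le\mu M+\psi_+(1+y)=g_{k+1}+\psi_+(y)\le g_{k+1}+3\sqrt{2^{-k-1}M\epsilon}.$$
Sum over $k\ge0$ and use $3(1+\sqrt2)<8$. ∎

We call $\rho\in V^+$ *faithful* when it vanishes on no nonzero effect.

**Corollary 4.6.** $F_\rho$ consists of the $\sigma\in V^+$ that vanish on every effect on which $\rho$ vanishes. In particular $F_\rho$ is a face of $V^+$. If $\rho$ is faithful, then $F_\rho=V^+$ and $A\to A_\rho$ is an order isomorphism.

*Proof.* One inclusion is clear. Suppose $\sigma$ has the stated property, and let $e_n$ maximise $\sigma-n\rho$, with maximum $\epsilon_n$. The $\epsilon_n$ decrease, $\epsilon_n\le\sigma(e_n)$, and $n\rho(e_n)\le\sigma(1)$. So $\rho$, and hence $\sigma$, vanishes on every weak\* cluster point of $(e_n)$. This gives $\epsilon_n\to0$.

Apply Proposition 4.5 to $\omega=n\rho+(\sigma-n\rho)_+$, with $\Gamma f=n\rho$, $\Gamma c=\sigma$ and $M=\sigma(1)$. It shows that $\sigma$ lies within $8\sqrt{\sigma(1)\epsilon_n}$ of $[0,n\rho]$. The last statement now follows from Proposition 3.7. ∎

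**Proposition 4.7.** Suppose there is a faithful state $\rho$. For every $\sigma\in V^+$ there are $\tau\in V^+$ and an effect $f$ such that $\sigma(f)=\tau(1-f)=0$ and $\sigma+\tau$ is faithful.

*Proof.* Let $\rho-n\sigma=\tau_n-\kappa_n$ be the decomposition of Proposition 4.1, and let $f$ be a weak\* cluster point of maximising effects. The numbers $\tau_n(1)\le1$ decrease. As in the previous proof, $\sigma(f)=0$ and $\rho(f)\ge\lim\tau_n(1)$. Therefore
$$\epsilon_n:=\tau_n(1-f)+\kappa_n(f)=\tau_n(1)-\rho(f)\longrightarrow0.$$

We claim that $(\tau_n)$ is Cauchy. Put $\psi=\tau_n-\tau_m$ and $\beta=\kappa_n+m\sigma$, so that $\psi\le\beta$ and $\beta(f)\le\epsilon_n$. For $\delta>0$ let $\omega=\tau_n+\tau_m+\delta\beta$. Given an effect $c$, take $c'$ from Proposition 4.5 with $M=\omega(1)$. Then $\psi(c')\le\beta(f)$. Since $\psi=\Gamma_\omega b$ for some $-1\le b\le1$, symmetry gives $\psi(c-c')\le\|\Gamma_\omega(c-c')\|$. Letting $\delta\to0$ we find
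$$\psi(c)\le\epsilon_n+8\sqrt{2(\epsilon_n+\epsilon_m)}.$$
Exchanging $n$ and $m$ proves the claim.

The limit $\tau$ satisfies $\tau(1-f)=0$. If $e$ is an effect with $\sigma(e)=0$, then $\tau_n(e)\ge\rho(e)$ for all $n$. So $\sigma+\tau$ is faithful. ∎

## 5 Self-polar forms characterise JBW-algebras

### 5.1 Systems with a faithful state

In this subsection we assume that there is a faithful state.

An *order derivation* of $A$ is a normal operator $X$ such that $\exp(tX)$ is positive for all real $t$. By the Trotter product and commutator formulas, the order derivations form a Lie algebra.

**Definition 5.1.** A *Peirce operator* is an order derivation $S=P-P'$, where $P$ and $P'$ are normal positive idempotents on $A$ with $PP'=P'P=0$ and $P1+P'1=1$.

A Peirce operator has norm at most one. For every order derivation $X$ we have
$$PXP'=P'XP=0,\tag{3}$$
because the maps $P\exp(tX)P'$ and $P'\exp(tX)P$ are positive and vanish at $t=0$.

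**Proposition 5.2.**

1. For each $\sigma\in V^+$ there is a Peirce operator such that $P^*$ maps $V^+$ into $F_\sigma$ and fixes $F_\sigma$.
2. The convex hull of the elements $S1$, for Peirce operators $S$, is weak\* dense in $[-1,1]$.

*Proof.* Suppose $\rho=\sigma+\tau$ in Proposition 4.2 is faithful, so that $A=A_\rho$. We have $P^*\Gamma=\Gamma P$ and $\Gamma A$ is dense in $V$, so $P$ is normal. The same holds for $P'$, and $P-P'$ is a Peirce operator. Since $P$ maps $[0,1]$ into $[0,e]$ and fixes $[0,e]$, part 1 follows from Proposition 4.7.

For part 2, let $e$ maximise $\phi\in V$. Take $\tau$ and $P$ as above for $\sigma=\phi_++\phi_-$. Then $\phi_+(1-Pe)=0$ and $(\phi_-+\tau)(Pe)=0$. Proposition 4.2 for the pair $\phi_+$, $\phi_-+\tau$ gives a Peirce operator $S$ with $S1=2Pe-1$. So $\phi(S1)=\|\phi\|$, and part 2 follows by the Hahn–Banach theorem. ∎

The argument for the next lemma is due to Iochum and Shultz [14]; see also [2, Chapter 9].

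**Lemma 5.3.** Any two Peirce operators satisfy $SS'1=S'S1$.

*Proof.* Write $S=P-P'$. By (3),
$$S^2S'S1=PS'P1-P'S'P'1=SS'1.$$
Since $S^3=S$, the element $x=[S,S']1$ satisfies $S^2x=0$ and hence $Sx=0$. By symmetry $S'x=0$. So $\exp(t[S,S'])1=1+tx$. This is positive for all real $t$, which forces $x=0$. ∎

Let $\mathcal L$ be the span of the Peirce operators, and let $B=\mathcal L1$. The unit ball of $B$ is weak\* dense in that of $A$. For $L\in\mathcal L$ we have
$$\|L\|=\sup_S\|LS1\|=\sup_S\|SL1\|\le\|L1\|.$$
So each $b\in B$ determines a unique $L_b\in\mathcal L$ with $L_b1=b$. We have $\|L_b\|\le\|b\|$, $L_1=I$, and $L_bc=L_cb$ for $b,c\in B$.

**Lemma 5.4.** $L_bb\ge0$ for every $b\in B$.

*Proof.* We use the following observation. If $\alpha\in V^+$ and $\alpha(a)>0$, then there is a nonzero $\sigma\in[0,\alpha]$ such that $a$ is nonnegative on $F_\sigma$. Indeed, any maximiser of $a$ on the weakly compact set $[0,\alpha]$ has this property.

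Suppose $L_bb$ is not positive. By the observation there are $\epsilon>0$ and $\sigma_0\neq0$ such that $L_bb\le-\epsilon$ on the states in $F_{\sigma_0}$. Let $\lambda$ be the supremum of $b$ on these states, and put $c=b-\lambda1$. For any $\delta>0$, the observation provides a state $\sigma\in F_{\sigma_0}$ such that $|c|\le\delta$ on the states in $F_\sigma\subseteq F_{\sigma_0}$.

Take $S=P-P'$ as in Proposition 5.2 for this $\sigma$. Then $P^*\sigma=\sigma$ and $\|Pc\|\le\delta$. For $e'=P'1$ we have $L_{e'}=\frac12(I-S)$, so
$$c=2L_ce'+Pc-P'c.$$
The function $\sigma(\exp(tL_c)e')$ is nonnegative and vanishes at $t=0$, so $\sigma(L_c^2e')\ge0$. Also $\sigma(L_cP'c)=0$ by (3). Hence $\sigma(L_cc)\ge-\|c\|\delta$, and
$$-\epsilon\ge\sigma(L_bb)=\sigma(L_cc)+2\lambda\sigma(c)+\lambda^2\ge-4\|b\|\delta.$$
This is impossible for small $\delta$. ∎

**Proposition 5.5.** $A$ is a JBW-algebra with its given order and unit.

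*Proof.* We first extend the product from $B$ to $A$. For $\alpha\in V^+$, the form $\alpha(L_bc)$ on $B$ is positive semidefinite, so $\|L_b^*\alpha\|^2\le\alpha(1)\alpha(L_bb)$. The map $b\mapsto L_b^*\alpha$ from $B$ to $V$ thus factors through a Hilbert space, and is weakly compact.

Let $a\in A$, and choose a net $a_i\to a$ weak\* with $a_i\in B$ and $\|a_i\|\le\|a\|$. Every weak cluster point of $L_{a_i}^*\alpha$ takes the value $\alpha(L_ba)$ at $b\in B$. So this net converges weakly in $V$, to a limit that depends only on $a$ and $\alpha$. This defines a normal operator $L_a$, linear in $a$, with $\|L_a\|\le\|a\|$ and $L_ab=L_ba$ for $b\in B$.

For $c\in A$ we get $L_ac=\lim L_{a_i}c=\lim L_ca_i=L_ca$. So $a\circ c=L_ac$ is a commutative, separately normal product with unit $1$. Passing to a subnet on which $a_i$ converges weakly to a vector $\xi$ in the Hilbert space of $\alpha$, we find
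$$\alpha(a^2)=\lim_i\lim_j\alpha(a_i\circ a_j)=\|\xi\|^2\ge0.$$
Hence $0\le a^2\le\|a\|^2\,1$.

It remains to prove the Jordan identity. We begin as in the proof of the Koecher–Vinberg theorem [9]. For $a,b\in B$, the maps $\theta=\exp(t[L_a,L_b])$ are normal order automorphisms that fix $1$. Conjugation by $\theta$ permutes the Peirce operators, so $\theta L_c\theta^{-1}=L_{\theta c}$ for $c\in B$. Differentiating gives
$$[[L_a,L_b],L_c]=L_{[L_a,L_b]c}.\tag{4}$$
By separate normality this holds for all $a,b,c\in A$.

We will show that $[L_a,L_{b\circ e}]+[L_b,L_{e\circ a}]+[L_e,L_{a\circ b}]=0$ for all $a,b,e$. Taking $a=b=e$ then gives the Jordan identity. By linearity and density we may assume $e=P1$ for a Peirce operator $S$. Then $L_e=\frac12(I+S)$ splits $A$ into eigenspaces $A(0)$, $A(\frac12)$ and $A(1)$. For $a\in A(\lambda)$ and $b\in A(\mu)$ the identity becomes
$$(\mu-\lambda)[L_a,L_b]+[L_e,L_{a\circ b}]=0.\tag{5}$$

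Equation (4) gives $[L_e,[L_e,L_a]]=\lambda(1-\lambda)L_a$, and $[L_e,\cdot]$ is diagonalisable. So $L_a$ commutes with $L_e$ when $\lambda\in\{0,1\}$. When $\lambda=\frac12$, it maps $A(\frac12)$ into $A(0)+A(1)$. Up to symmetry there are three cases.

- If $\lambda=\mu$, then $a\circ b\in A(0)+A(1)$, and (5) follows.
- If $\lambda\in\{0,1\}$ and $\mu=\frac12$, then (4) gives $[[L_e,L_b],L_a]=(\mu-\lambda)L_{a\circ b}$. Taking the commutator with $L_e$ gives $\frac14[L_b,L_a]=(\mu-\lambda)[L_e,L_{a\circ b}]$, which is (5).
- If $\lambda=1$ and $\mu=0$, note that $A(0)\circ A(1)\subseteq A(0)\cap A(1)=0$. So $a\circ b=0$, and $[L_a,L_b]$ vanishes on $A(0)+A(1)$. For $c\in A(\frac12)$, evaluate (5) for the pair $a,c$ at $b$. This gives $a\circ(b\circ c)=b\circ(a\circ c)$. Hence $[L_a,L_b]=0$. ∎

### 5.2 The general case

**Theorem 5.6.** Let $(K,E)$ be a self-polar system. Then $A=V^*$ is a JBW-algebra with normal state space $K$. The set $E$ is weak\* dense in its unit interval, and equals it when there is a faithful state. Conversely, the normal states and effects of any JBW-algebra form a self-polar system.

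*Proof.* The converse is Example 2.6. The claims about $E$ follow from Proposition 3.7 and Corollary 4.6.

For a state $\omega$, the set $K\cap F_\omega$ is a closed face by Corollary 4.6. It is therefore a self-polar system, with dual space $A_\omega$ and faithful state $\omega$. By Proposition 5.5, $A_\omega$ is a JBW-algebra. Write $a_\omega$ for the image of $a\in A$. Preorder the states by inclusion of the faces $F_\omega$. Every countable set of states has an upper bound, namely a convex combination with nonzero weights.

When $F_\rho\subseteq F_\omega$, the restriction $r:A_\omega\to A_\rho$ is positive and unital, so it satisfies Kadison's inequality $r(a)^2\le r(a^2)$. Indeed, if $a=\sum\lambda_ip_i$ for projections summing to $1$, then
$$r(a^2)-r(a)^2=\sum_iQ_{\lambda_i1-r(a)}\,r(p_i)\ge0.$$
So for $\alpha\in V^+$ the net $\alpha(a_\omega^2)$, indexed by the $\omega$ with $\alpha\in F_\omega$, is bounded and increasing. As countable sets have upper bounds, it is eventually constant. We can therefore define
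$$\alpha(a\circ b)=\lim_\omega\alpha(a_\omega\circ b_\omega).$$
This is a commutative product on $A$ with unit $1$. It satisfies $0\le a^2\le\|a\|^2\,1$ and $(a^2)_\omega\ge a_\omega^2$.

Fix a state $\omega_1$ and a finite subset of $A$. Recursively choose $\omega_{n+1}$ above $\omega_n$ such that $\omega_n(a^2)=\omega_n(a_{\omega_{n+1}}^2)$ for every $a$ in this subset. Put $\omega=\sum2^{-n}\omega_n$. Then $\omega$ vanishes on the positive element $(a^2)_\omega-a_\omega^2$, so this element is zero.

By polarisation, any finite list of products is preserved by restriction to some $A_\omega$ with $\omega$ above $\omega_1$. So the two sides of the Jordan identity agree at $\omega_1$, which was arbitrary. Hence $A$ is a JBW-algebra with predual $V$. Since $V^+$ is closed, its normal state space is $K$. ∎

## 6 Local tomography characterises von Neumann algebras

Let $(K,E)$ be a self-polar system with a locally tomographic composite $(K_2,E_2)$ that is also self-polar. Let $A$ and $C$ be their JBW-algebras.

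For $\omega\in K_2$ with marginals $\omega_1$ and $\omega_2$, the conditional states lie in $[0,\omega_1]$ and $[0,\omega_2]$. So $\omega(a\otimes b)$ depends only on the images of $a$ and $b$ in $A_{\omega_1}$ and $A_{\omega_2}$. It therefore has a unique separately normal extension to $A\times A$. This extends $\otimes$ to a positive, separately normal bilinear map $A\times A\to C$. By local tomography its range spans a weak\* dense subspace.

Let $z$ be the supremum of the supports of the product states. We replace $C$ by $Q_zC$ and $a\otimes b$ by $Q_z(a\otimes b)$. The properties above are kept, and now no nonzero positive element vanishes on all product states. We call a JBW-algebra $C$ with such products of elements and of normal states a *square* of $A$.

For a normal state $\tau$, define the normal positive unital map $\pi_\tau:C\to A$ by $\sigma(\pi_\tau x)=(\sigma\otimes\tau)(x)$.

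**Lemma 6.1.** In a square, $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$ are injective Jordan homomorphisms. The operators $L_{a\otimes1}$ and $L_{1\otimes b}$ commute, and $(a\otimes1)\circ(c\otimes b)=(a\circ c)\otimes b$.

*Proof.* Let $p$ be a projection and $x=p\otimes1$. The positive element $x-x^2$ vanishes on $\sigma\otimes\tau$ whenever $\sigma$ is supported in $p$ or in $1-p$. Every $\sigma$ satisfies $\sigma\le2(Q_p^*\sigma+Q_{1-p}^*\sigma)$, because $Q_{2p-1}$ is positive. So $x=x^2$, and $a\mapsto a\otimes1$ is a homomorphism by the spectral theorem. It has $\pi_\tau$ as a left inverse.

For an effect $b$ we have $0\le p\otimes b\le x$ and $0\le(1-p)\otimes b\le1-x$. So $1\otimes b$ operator commutes with $x$, and $x\circ(1\otimes b)=p\otimes b$. The remaining claims follow by linearity and continuity. ∎

In particular, for every projection $p\in A$ the corner $Q_{p\otimes p}C$ is a square of $Q_pA$.

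In finite dimension the next lemma is a matter of counting dimensions. Here it follows from the uniqueness of self-polar forms.

**Lemma 6.2.** If $A$ has a faithful normal state, then the product states separate the elements of any square $C$.

*Proof.* Let $\rho$ and $\tau$ be faithful normal states. By Corollary 4.6, $\omega=\rho\otimes\tau$ is faithful. The maps $\iota(a)=a\otimes1$ and $\pi_\tau$ are normal, positive and unital, and they intertwine $\rho$ and $\omega$.

Any such map $\Phi$ has the positive unital adjoint $\Phi^\sharp=\Gamma^{-1}\Phi^*\Gamma$ for the self-polar inner products. By Lemma 3.2 applied to $\Phi^\sharp\Phi$, it is a contraction. Since $\pi_\tau\iota=\mathrm{id}$, the equality case of the Cauchy–Schwarz inequality gives $\pi_\tau^\sharp=\iota$. In other words,
$$\Gamma_{\rho\otimes\tau}(a\otimes1)=\Gamma_\rho a\otimes\tau.\tag{6}$$
The same holds with the factors exchanged, and for unnormalised $\tau$.

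Let $c\in A$ be positive and invertible, and let $g=Q_{1\otimes c}$. As $g$ is an order automorphism, $g^*\Gamma_\omega g$ is a self-polar form. By (6), it belongs to the functional $\rho\otimes\tau'$, where $\tau'=Q_c^*\Gamma_\tau c^2$ is faithful. Uniqueness and (6) give
$$g^*\Gamma_\omega(a\otimes c^2)=\Gamma_\rho a\otimes\tau'=g^*(\Gamma_\rho a\otimes\Gamma_\tau c^2).$$
Hence $\Gamma_\omega(a\otimes b)=\Gamma_\rho a\otimes\Gamma_\tau b$ for all $a$ and $b$.

If all product states vanish on $x$, then by symmetry $\Gamma_\omega x$ vanishes on every $a\otimes b$. So $\Gamma_\omega x=0$, and $x=0$. ∎

We need four results from the structure theory of JBW-algebras.

- **(S1)** A non-associative JBW-algebra contains two nonzero orthogonal projections that are exchanged by a symmetry [12, §5.2].
- **(S2)** A JBW-algebra is the direct sum of a JW-algebra and an algebra $C(X,H_3(\mathbb O))$ [12, 7.2.7].
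- **(S3)** A JW-algebra without a type $\mathrm I_2$ summand is reversible [12, 5.3.10]. It is therefore the self-adjoint part of the ultraweakly closed real algebra that it generates.
- **(S4)** A JBW-algebra of type $\mathrm I_2$ is a direct sum of algebras $L^\infty(\Omega;W_k)$ over finite measure spaces [19]. Here $W_k$ is the spin factor generated by $k\ge2$ anticommuting symmetries $s_i$, with $k$ possibly infinite, and $W_3\cong M_2(\mathbb C)^{\mathrm{sa}}$.

**Theorem 6.3.** A JBW-algebra has a square if and only if it is the self-adjoint part of a von Neumann algebra.

*Proof.* For a von Neumann algebra take the spatial tensor product. Conversely, suppose $A$ has a square $C$. Call a direct summand of $A$ *complex* when it is the self-adjoint part of a von Neumann algebra.

If the theorem fails, then after removing a maximal orthogonal family of complex summands we are left with a nonzero algebra that has no nonzero complex summand. Summands inherit squares, so we may assume that this algebra is $A$, and moreover that one of the following holds:

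1. $A=L^\infty(\Omega;W_k)$ with $k\ne3$;
2. $A$ has no summand of type $\mathrm I_2$.

By (S1) choose nonzero orthogonal projections $p_1,p_2$ exchanged by a symmetry $s$. In the first case take $\frac12(1\pm s_1)$ and $s=s_2$. In the second case shrink them so that $p=p_1+p_2$ is the support of a normal state, and pass to the summand given by the central support of $p$. In both cases $p=p_1+p_2$ then generates $A$ as a weak\* closed ideal.

We next exclude an exceptional summand of $C$, as in [22]. Let $z$ be the unit of this summand in (S2). The four orthogonal projections $p_i\otimes p_j$ are conjugate under symmetries, so they have equal rank at each point of $X$. Since $H_3(\mathbb O)$ has rank three, $z\circ(p\otimes p)=0$. The set $\{a:z\circ(a\otimes p)=0\}$ is a weak\* closed ideal, so it contains $1$. Repeating this in the second factor gives $z=0$.

So $C$ is a JW-algebra on a Hilbert space $\mathcal H$, and the two copies of $A$ commute as operators. We identify $A$ with $A\otimes1$. The elements $r=p_1-p_2$ and $v=psp$ anticommute, and both have square $p$. So $w=rv$ satisfies $w^*=-w$ and $w^2=-p$. Let $\tilde w$ be the corresponding operator for the second copy. Then
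$$x=(r\otimes r)\circ(v\otimes v)=w\tilde w$$
belongs to $Q_{p\otimes p}C$, and $x^2=p\otimes p\neq0$. By Lemma 6.2 for this corner, there is a normal state $\tau$ with $y=\pi_\tau x\ne0$.

If a normal operator on $C$ sends every $a\otimes b$ to $Ta\otimes b$, for a normal operator $T$ on $A$, then $\pi_\tau$ intertwines the two operators by density. We use this in both cases.

*First case.* The map $Q_{s_i\otimes1}$ sends $x$ to $-x$ for $i=1,2$, and fixes $x$ otherwise. So $Q_{s_i}$ acts on $y$ in the same way. But $Q_{s_i}$ fixes the components along $1$ and $s_i$ and negates all the others. The indices $1$ and $2$ force $y=0$ when $k=2$. Two further indices then force $y=0$ when $k\ge4$. This is a contradiction.

*Second case.* Let $R$ be the ultraweakly closed real algebra generated by $A$, so that $R^{\mathrm{sa}}=A$ by (S3). For $u\in R$, the map $c\mapsto u^*c+cu$ sends $a\otimes b$ to $(u^*a+au)\otimes b$. It therefore preserves $C$ and commutes with $\pi_\tau$.

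Take $u=wa$ with $a\in pAp$. Then $u^*x+xu=(-aw^2+w^2a)\tilde w=0$. Applying $\pi_\tau$ gives
$$awy=ywa\quad\text{for all }a\in pAp.$$
We also have $y=pyp$, so the choice $a=p$ gives $wy=yw$. Thus $j=wy$ is a nonzero skew-adjoint element of $pRp$ that commutes with $pAp$.

The algebra $pRp$ is generated by $pAp$. Indeed, $t=p_1(t+t^*)$ for $t\in p_1Rp_2$, and $p_1Rp_1=(p_1Rp_2)v$, and likewise with the indices exchanged. So $j$ is central in $pMp$, where $M$ is the von Neumann algebra generated by $R$. Hence $j=hp$ for a skew-adjoint $h$ in the centre of $M$.

The set $\{u\in R:hu\in R\}$ is an ultraweakly closed ideal of $R$ that contains $p$. So it contains $1$, which means that $h\in R$. The polar part
$$J=\lim_{\epsilon\downarrow0}h(\epsilon-h^2)^{-1/2}$$
is then central in $R$, and $q=-J^2$ is a nonzero central projection of $A$. With $J$ as the complex structure on $q\mathcal H$, the algebra $qR$ is a von Neumann algebra with self-adjoint part $qA$. This is a nonzero complex summand, again a contradiction. ∎

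**Theorem 6.4.** Suppose a theory has a retrodiction rule in the sense of Definition 2.4.

1. The states of each system are the normal states of a JBW-algebra, and its available effects are weak\* dense in the unit interval.
2. Each reversed channel $\Phi^\dagger_\rho$ is given on $F_{\Phi\rho}$ by formula (1) for the unique self-polar forms.
3. If a system has a locally tomographic composite with itself in the theory, then its algebra is the self-adjoint part of a von Neumann algebra.

Conversely, every JBW-algebra occurs in a theory with a retrodiction rule, and every von Neumann algebra occurs in such a theory with locally tomographic composites.

*Proof.* Part 1 follows from Proposition 3.1 and Theorem 5.6, and part 2 from Propositions 3.1 and 3.3. In part 3 the composite is itself self-polar, so it gives a square and Theorem 6.3 applies. The converse is Example 2.6, with completely positive channels and spatial tensor products in the von Neumann case. ∎

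**Note:** For matrix algebras, uniqueness of the Petz map was proved under different axioms in [21, 16].

## 7 Conclusion

We have characterised the normal state spaces of JBW-algebras by the existence of self-polar forms, and shown that local tomography selects the von Neumann algebras among them. Together these results derive quantum state spaces of any dimension and type from conditions on inference.

Some questions are left open.

- Can confirmation or involution be dropped from parts 1 and 3 of Theorem 6.4? We use them only to make $\langle\cdot,\cdot\rangle_\rho$ an inner product, but every later step depends on that.
- Theorem 6.4 determines the systems and the retrodiction rule. To what extent are the composites and the available channels determined as well?
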